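# Two-query PCPs with small error, without agreement tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Dinur and Meir: NP has polynomial-size two-query projection PCPs with error $\varepsilon$ and alphabet size $2^{\mathrm{poly}(1/\varepsilon)}$, for every $\varepsilon$ between $1/\mathrm{poly}(n)$ and $1/\mathrm{polylog}(n)$. Earlier proofs rest on a low-degree test or a direct product test with small soundness error. Ours needs neither. Starting from the ordinary PCP theorem, it uses König's edge-colouring theorem, Chebyshev's inequality, interpolation, and the fact that a nonzero univariate polynomial of degree $d$ has at most $d$ roots.

## 1. Introduction

A *projection verifier* has access to two strings $A,B$ over an alphabet $\Sigma$. From its input and coins it computes positions $i,j$ and a map $\varphi:\Sigma\to\Sigma$. It accepts if and only if $\varphi(A(i))=B(j)$.

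**Theorem 1.** *Every $L\in\mathrm{NP}$ has a projection verifier that, given an input of length $n\ge2$ and an integer $1/\varepsilon\ge 2$, has*

- *perfect completeness and soundness error at most $\varepsilon$;*
- *randomness $O(\log(n/\varepsilon))$, and proof length and running time $\mathrm{poly}(n/\varepsilon)$;*
- *alphabet size $2^{\mathrm{poly}(\log n,\,1/\varepsilon)}$.*

Fix any constants $\kappa,c>0$ and let $n^{-\kappa}\le\varepsilon(n)\le(\log n)^{-c}$. Then the randomness is $O(\log n)$, the length is $\mathrm{poly}(n)$, and the alphabet size is $2^{\mathrm{poly}(1/\varepsilon)}$. This is the main theorem of Dinur and Meir [DM, Theorem 1.1] over its whole range. Their statement prints the error as $1/\mathrm{polylog}\,n$, while their proof gives the stronger bound $\varepsilon$, as does ours. As is implicit in their reduction, $\varepsilon(n)$ is computable in polynomial time.

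### Previous proofs

There are two known routes to the theorem.

**Manifold versus point.** This folklore construction (see [MR, DH]) relies on the small-error low-degree test of Raz and Safra [RaS] or Arora and Sudan [ArS]. Later analyses of such tests include [BDL, HKSS]. The most direct one I know is that of Bhangale, Dinur and Livni Navon [BDL]. It defines a function from each point, glues these functions together by spectral estimates, and then shows that the result is close to a polynomial using the Rubinfeld–Sudan test. Recent uses of the construction, such as [FHY], still invoke a small-error low-degree test.

**Derandomized parallel repetition.** Dinur and Meir route a PCP on a de Bruijn graph and repeat it along subspaces. Their analysis starts from the direct product lemmas of Impagliazzo, Kabanets and Wigderson [IKW]. It then establishes the soundness of four tests in turn: the P-, P²-, S- and E-tests [DM, Appendix A and Sections 9 and 5].

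Moshkovitz and Raz [MR] obtained alphabet size $2^{\mathrm{poly}(1/\varepsilon)}$ for larger $\varepsilon$ as well, with almost linear length. Dinur and Harsha [DH] simplified their proof. Both use the first route as a building block. For constant error, quasi-linear length is known through high-dimensional expanders [BMV].

### What is new

The theorem is known, and the contribution is its proof. Both routes above show that a proof accepted with probability $\varepsilon$ correlates with a single global codeword. **We show that this step, the hard one in both routes, can be omitted.**

Our verifier compares a polynomial on a subspace with the claimed value at one random point $y$. For each $y$ separately, we decode an assignment $g_y$ along the lines through $y$. We never show that $g_y$ has any structure, or that different $g_y$ are related. It is enough that $g_y$ is independent of the constraints being checked. This argument is Proposition 3, which to my knowledge is new. Together with the short Lemma 2, it replaces the small-error low-degree test in the first route, and [IKW] and all four tests in the second.

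The other ideas are borrowed.

- The subspace-versus-point comparison is standard [RaS].
- Lapidot and Shamir [LS] and Feige and Lovász [FL] analysed line-versus-point comparisons without a low-degree test. They spend a fresh random point on each query, which is too much randomness here.
- Defining an assignment from a single answer is the first step of [IKW] and [BDL].
- The routing argument is essentially that of Beneš [Be]. Routing was used for PCPs in [BFLS, PS]. Using it to fit many constraints into a small subspace is the idea of [DM]. We prove what we need of it in full.

Sections 2–4 are the complete proof. Like [DM], it starts from the PCP theorem, and it uses no lemma of [DM] or [IKW]. Section 5 is optional and shows that the PCP theorem can be avoided too. Unlike [DM], we use polynomial interpolation. We do not treat their extension to decodable PCPs.

## 2. From many queries to two

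Let $H\subseteq F$ be finite fields of sizes $h$ and $q$. Let $m,r,d$ be positive integers with $m(h-1)\le d<q$. A *table* is a map $g:H^m\to F^r$.

A map from an affine subspace of $F^m$ to $F^r$ is *low-degree* if each of its $r$ components is given by a polynomial of total degree at most $d$. Lines are affine lines over $F$. We use two facts.

- Every table extends to a low-degree map on $F^m$, by interpolation.
- Two distinct low-degree maps on a line agree in at most $d$ points.

The first lemma is a form of the usual list-decoding bound.

**Lemma 2.** *Let $\ell$ be a line and $B:\ell\to F^r$ any map. There are low-degree maps $p_y:\ell\to F^r$, one for each $y\in\ell$, such that every low-degree $P:\ell\to F^r$ satisfies*

$$\#\{y\in\ell:\ P(y)=B(y)\text{ and }P\ne p_y\}\le 2\sqrt{dq}.$$

*Proof.* Put $\tau=\sqrt{dq}$ and start with all points unmarked. While some low-degree $p$ agrees with $B$ on more than $\tau$ unmarked points, mark those points and set $p_y=p$ for each of them. There are at most $q/\tau$ rounds. Set $p_y=0$ for the points left unmarked.

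Now take any low-degree $P$. It agrees with $B$ on at most $\tau$ unmarked points. If a marked point $y$ is counted, then $P(y)=p_y(y)$ although $P\neq p_y$. So each round contributes at most $d$ points. The total is at most $\tau+dq/\tau=2\sqrt{dq}$. ∎

Consider a family of *tests* $T_a$, indexed by a random seed $a$. The test $T_a$ reads a table on a set $X_a\subseteq H^m$ of at most $k$ points, and applies an arbitrary predicate to the values. We simulate it with two queries.

> **The verifier.**
>
> 1. Choose $a$ and, independently, a uniform $y\in F^m$. Let $W=\mathrm{span}_F(X_a\cup\{y\})$.
> 2. Read $P=A(a,W)$, a low-degree map $W\to F^r$. Read $B(y)\in F^r$.
> 3. Accept if $P|_{X_a}$ passes $T_a$ and $P(y)=B(y)$.

The first query depends on $y$ only through the subspace $W$.

**Proposition 3.**

1. *If some table passes every test, then some $(A,B)$ is always accepted.*
2. *If every table passes $T_a$ with probability at most $\delta$, then every $(A,B)$ is accepted with probability at most $\delta+4k\sqrt{d/q}$.*

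*Proof.* For (1), let $B$ be a low-degree extension of the table, and let $A(a,W)=B|_W$.

For (2), apply Lemma 2 to $B|_\ell$ for every line $\ell\subseteq F^m$, obtaining maps $p_{\ell,y}$. For each $y\in F^m$ define a table $g_y$ by

$$g_y(x)=\begin{cases}p_{\ell,y}(x)&\text{if }x\ne y,\text{ where }\ell\text{ is the line through }x\text{ and }y,\\ B(y)&\text{if }x=y.\end{cases}$$

This table does not depend on $a$. Hence

$$\Pr_{a,y}[\,g_y\text{ passes }T_a\,]\le\delta. \tag{1}$$

Fix $a$ and $x\in X_a$. Call $y$ *bad for $(a,x)$* if the map $P$ read on coins $(a,y)$ has $P(y)=B(y)$ but $P(x)\ne g_y(x)$. The point $y=x$ is not bad.

Let $\ell$ be a line through $x$. Since $x\in X_a$, **all points $y\in\ell\setminus\{x\}$ give the same subspace** $W=\mathrm{span}_F(X_a\cup\ell)$, and therefore the same map $P$. A bad $y$ on this line has $P(y)=B(y)$ and $P|_\ell\ne p_{\ell,y}$. By Lemma 2, at most $2\sqrt{dq}$ of the $q-1$ points of $\ell\setminus\{x\}$ are bad. These punctured lines partition $F^m\setminus\{x\}$, so

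$$\Pr_y[\,y\text{ is bad for }(a,x)\,]\le\frac{2\sqrt{dq}}{q-1}\le4\sqrt{d/q}. \tag{2}$$

Suppose the verifier accepts and $y$ is not bad for any $x\in X_a$. Then $g_y$ equals $P$ on $X_a$, so $g_y$ passes $T_a$. The claim follows from inequalities (1) and (2) and a union bound over $X_a$. ∎

The answer $P$ is short when $X_a$ spans a space of bounded dimension. It remains to construct tests with this property and with small $\delta$.

## 3. Tests that read inside a subspace of dimension 11

We start from the standard bounded-degree form of the PCP theorem.

**PCP theorem** ([AS, ALMSS], with the degree reduction of [PY]; see [Di]). *There are constants $\Delta$ and $\rho\in(0,1)$ and a finite set $\Gamma$ such that every $L\in\mathrm{NP}$ has a polynomial-time reduction of the following kind. It outputs a directed graph $G=(V,E)$ in which each vertex lies on between $1$ and $\Delta$ edges, and a constraint $R_e\subseteq\Gamma^2$ for each edge $e$. If the input is in $L$, some labelling $V\to\Gamma$ satisfies all constraints. Otherwise every labelling violates at least $\rho|E|$ of them.*

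Let $N=|V|$. Let $h$ be the least power of two with

$$h\ge\max\{\Delta,\ |\Gamma|^2,\ \log_2N,\ 15/(\rho\varepsilon)\},$$

and let $m$ be the least positive integer with $h^m\ge N$. Then $h=O(\log n+1/\varepsilon)$, $m\le h$ and $h^m\le hN$. Put

$$q=h^{14},\qquad d=h^2,\qquad r=3h^2.$$

Let $H\subseteq F$ be fields of sizes $h$ and $q$, and identify $V$ with a subset of $H^m$.

### Routes

The *successors* of $z\in H^m$ are the $h$ points $(z_2,\dots,z_m,\beta)$ with $\beta\in H$. Each point also has $h$ predecessors.

For each edge $e=(u,v)$ we will choose a word $c=c(e)\in H^m$. Both endpoints walk to $c$ by shifting in its letters. After $j$ steps, for $0\le j\le m$, they are at

$$u^j(e)=(u_{j+1},\dots,u_m,c_1,\dots,c_j),\qquad v^j(e)=(v_{j+1},\dots,v_m,c_1,\dots,c_j).$$

The *route* of $e$ is the set of points on these two walks.

**Lemma 4.** *The words $c(e)$ can be chosen in polynomial time so that each point lies on the routes of at most $r$ edges.*

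*Proof.* We choose the letters one position at a time, keeping the maps $e\mapsto u^j(e)$ and $e\mapsto v^j(e)$ at most $h$-to-one. For $j=0$ this holds because $\Delta\le h$.

Suppose it holds for some $j<m$. Form a bipartite multigraph on two copies of $H^m$, in which each $e\in E$ joins $u^j(e)$ on the left to $v^j(e)$ on the right. Its degrees are at most $h$. By König's theorem it has a proper edge colouring with $h$ colours, which can be found in polynomial time. Use $H$ as the colour set and let $c_{j+1}(e)$ be the colour of $e$.

The edges $e$ with $u^{j+1}(e)=z$ all have colour $z_m$. Their left ends $u^j(e)$ are therefore distinct predecessors of $z$, so there are at most $h$ such edges. The same holds for $v^{j+1}$.

Since $u^m=v^m$, each point lies on at most $(2m+1)h\le r$ routes. ∎

### Checks

Fix a surjection $F\to\Gamma^2$. At each point $z$, assign one of the $r$ coordinates to each edge $e$ whose route contains $z$. A table $g$ then specifies a pair $g(z)[e]\in\Gamma^2$, which we read as labels for the two endpoints of $e$.

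The *check at $z$* reads $g$ at $z$ and at its successors, and verifies the following.

- (a) $g(z)[e]\in R_e$ for every $e$ whose route contains $z$.
- (b) $g(z)[e]=g(z')[e]$ whenever $z'$ is a successor of $z$ and the route of $e$ contains both points.
- (c) If $z\in V$, the pairs $g(z)[e]$ for the edges $e$ incident to $z$ all give $z$ one and the same label.

**Lemma 5.** *If the input is in $L$, some table passes all checks. Otherwise every table fails at least a $\rho/(6h^3)$ fraction of the checks.*

*Proof.* Given a satisfying labelling $\pi$, store $(\pi(u),\pi(v))$ all along the route of each edge $(u,v)$. This passes all checks.

Now suppose the input is not in $L$, and let $g$ be any table. For $v\in V$, let $\pi(v)$ be the label in (c) if the check at $v$ passes, and arbitrary otherwise. Suppose all checks on the route of $e=(u,v)$ pass. The two walks meet, so by (b) the pair $g(z)[e]$ is constant along the route. By (c) it equals $(\pi(u),\pi(v))$, and by (a) it lies in $R_e$.

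Thus every edge violated by $\pi$ has a failing check on its route. There are at least $\rho|E|\ge\rho N/2$ such edges. By Lemma 4, at least $\rho N/(6h^2)\ge\rho h^m/(6h^3)$ checks fail. ∎

### Tests

We repeat the check using the standard pairwise independent sampler.

**Lemma 6.** *Let $U\subseteq H^M$ have density at least $\gamma>0$, and let $a_0,\dots,a_j\in H^M$ be uniform and independent. The probability that none of the points $a_0+t_1a_1+\dots+t_ja_j$, for $t\in H^j$, lies in $U$ is at most $1/(\gamma h^j)$.*

*Proof.* These points are uniform and pairwise independent, because $(1,t)$ and $(1,t')$ are linearly independent for $t\neq t'$. The number of $t$ whose point lies in $U$ has mean $\mu\ge\gamma h^j$ and variance at most $\mu$. By Chebyshev's inequality it is zero with probability at most $1/\mu$. ∎

The seed is a uniform $a=(a_0,\dots,a_4)\in(H^m)^5$. The test $T_a$ performs the checks at all points $a_0+t_1a_1+\dots+t_4a_4$ with $t\in H^4$, and passes if they all pass. It has three properties.

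- **Error.** If the input is in $L$, some table passes every test. Otherwise, by Lemmas 5 and 6, every table passes with probability at most $\delta=6/(\rho h)$.
- **Queries.** It reads at most $h^4(h+1)\le 2h^5=:k$ points.
- **Dimension.** Let $\sigma$ be the linear map $z\mapsto(z_2,\dots,z_m,0)$. The successors of $z$ are the points $\sigma z+\beta(0,\dots,0,1)$. So $X_a$ lies in the span of the eleven vectors
$$a_0,\dots,a_4,\quad\sigma a_0,\dots,\sigma a_4,\quad(0,\dots,0,1).$$

## 4. Proof of Theorem 1

Apply Proposition 3 to these tests. Completeness is perfect, and the soundness error is at most

$$\frac{6}{\rho h}+4\cdot2h^5\sqrt{h^2/h^{14}}=\frac6{\rho h}+\frac8h.$$

**Alphabet.** Name $W$ by its reduced row echelon basis, which has at most 12 vectors. In this basis, a low-degree map on $W$ is a list of at most $r(d+1)^{12}$ coefficients. Take $\Sigma=F^{r(d+1)^{12}}$. Ignoring unused coordinates, every symbol describes a low-degree map on $W$. For the entries of $B$, regard $F^r$ as a subset of $\Sigma$ by padding with zeros. Then

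$$\log|\Sigma|=O(h^{27})=O\big((\log n+1/\varepsilon)^{27}\big).$$

**Projection.** So far the verifier rejects outright when $P$ fails $T_a$. To obtain a total map $\varphi:\Sigma\to\Sigma$, let $\lambda$ be the first coordinate of $a_0$ and put

$$\varphi(P)=\begin{cases}P(y)&\text{if }P|_{X_a}\text{ passes }T_a,\\(\lambda,0,\dots,0)&\text{otherwise.}\end{cases}$$

Accept if and only if $\varphi(P)=B(y)$. An entry of $B$ outside $F^r$ is never matched, so we may assume there are none. Since $\lambda$ is uniform in $H$ and independent of $y$, the second case adds at most $1/h$ to the acceptance probability. The total error is at most $6/(\rho h)+9/h\le15/(\rho h)\le\varepsilon$.

**Size.** The verifier tosses

$$5m\log_2h+m\log_2q=19\log_2(h^m)\le19\log_2(hN)=O(\log(n/\varepsilon))$$

coins. Positions in $A$ and $B$ have names of $O(m\log q)=O(\log(n/\varepsilon))$ bits, so the proof length is $\mathrm{poly}(n/\varepsilon)$. Constructing the fields and the routes, computing the queries, and evaluating $\varphi$ all take time $\mathrm{poly}(n,h)$. This proves Theorem 1. ∎

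## 5. Optional: avoiding the PCP theorem

The manifold-versus-point route can be carried out without the PCP theorem, and so can ours. In this section we replace the routing by the arithmetization of 3-colouring from [BS] (see also [ABSSW]). Besides the NP-completeness of 3-colouring and the Schwartz–Zippel lemma, we use only the elementary low-degree test below. It gives information only when the acceptance probability is close to 1.

**Rubinfeld–Sudan test** ([RuS, Section 4]; see [Go]). *There is a constant $c_0>0$ such that the following holds. Let $H$ be a prime field, let $1\le D<|H|/2$, and let $f:H^M\to H$ have relative distance $\eta$ from the polynomials of total degree at most $D$. For uniform $z,w\in H^M$, the function $t\mapsto f(z+tw)$ has degree greater than $D$ with probability at least $\min\{\eta/2,\ c_0/D^2\}$.*

**Setup.** We are given an undirected graph on $N$ vertices. Let $s$ be the least integer that is at least $\log_2N$, $1/\varepsilon$ and a sufficiently large absolute constant. Let $m\le s$ be the least positive integer with $s^m\ge N$. Let $H$ be a prime field of size $h\in[s^6,2s^6]$. Put $S=\{0,\dots,s-1\}\subseteq H$ and $D=5s^2$.

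Place the vertices in $S^m$. Let $\mathrm{Adj}$ be a polynomial of degree at most $2s^2$ that interpolates the adjacency indicator on $S^m\times S^m$. Put

$$Z(t)=\prod_{\alpha\in S}(t-\alpha),\qquad Q_1(\alpha,\beta)=\alpha^3-\alpha,\qquad Q_2(\alpha,\beta)=\alpha^2+\alpha\beta+\beta^2-1.$$

For $\alpha,\beta\in\{0,\pm1\}$, we have $Q_2(\alpha,\beta)=0$ exactly when $\alpha\ne\beta$. Consider the following identities in $z=(x,x')\in H^{2m}$, for functions $f:H^m\to H$ and $f_{ij}:H^{2m}\to H$:

$$\mathrm{Adj}(z)\,Q_j(f(x),f(x'))=\sum_{i=1}^{2m}Z(z_i)f_{ij}(z)\qquad(j=1,2). \tag{3}$$

If they hold on $S^{2m}$, then $f$ gives the ends of each edge distinct values in $\{0,\pm1\}$, so the graph is 3-colourable.

Conversely, interpolate a proper colouring by a polynomial $f$ of degree at most $s^2$. The left sides of (3) then have degree at most $D$ and vanish on $S^{2m}$. Divide them by $Z(z_1),\dots,Z(z_{2m})$ in turn. The remainders have individual degrees below $s$ and vanish on $S^{2m}$, so they are zero. This gives polynomials $f_{ij}$ of degree at most $D$ satisfying (3).

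**Checks.** Let $F\supseteq H$ have size $q=h^8$. A table on $H^{2m}$ with $r=4m+1$ stores $f_{ij}(z)$ at $z$ and $f(x)$ at $(x,0)$. Its entries are read through a fixed map $F\to H$ that is the identity on $H$.

A check is indexed by $(z,w)\in H^{4m}$, where $z=(x,x')$ and $w=(b,b')$. It verifies (3) at $z$, and verifies that $t\mapsto f(x+tb)$ and all $t\mapsto f_{ij}(z+tw)$ have degree at most $D$. It reads at most $2h+1$ points. They lie in the span of

$$z,\quad w,\quad(x,0),\quad(x',0),\quad(b,0),$$

and these five vectors depend linearly on $(z,w)$.

If the graph is 3-colourable, some table passes all checks. Suppose it is not, and fix any table. We claim that an $\Omega(s^{-4})$ fraction of the checks fail.

If one of the functions has distance more than $1/D^2$ from degree $D$, the claim follows from the Rubinfeld–Sudan test. Otherwise, replace each function by a nearest polynomial of degree at most $D$. One of the identities (3) is false for these polynomials. It has degree at most $2s^2+3D=17s^2$, so by Schwartz–Zippel it holds for at most a $17s^2/h$ fraction of the $z$. For a uniform $z$, the replacement changes one of the $2m+2$ function values in this identity with probability at most $(2m+2)/D^2$. So at least half of the checks fail on the original table.

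**Tests.** Choose uniform $a_0,a_1\in H^{4m}$ and perform the checks indexed by $a_0+ta_1$ for all $t\in H$. This reads at most $k=3h^2$ points, which span a space of dimension at most 10. By Lemma 6 its error is $\delta=O(s^4/h)=O(s^{-2})$.

Apply Proposition 3 in dimension $2m$ with $d=h^2$, and define $\Sigma$ and $\varphi$ as in Section 4. The error is at most $\delta+12/h+1/h=O(s^{-2})$, and symbols have $\mathrm{poly}(s)$ bits.

There are $K=h^{24m}=\mathrm{poly}(Ns)$ choices of $(a,y)$. To sample one with coins, reduce a uniform $\lceil\log_2K\rceil$-bit integer modulo $K$. This at most doubles the error, which remains at most $1/s\le\varepsilon$. This proves Theorem 1 again. ∎
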